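# A direct proof of the $L^p$-Taylor approximation theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Spector's theorem that Sobolev functions admit a first order $L^p$-Taylor approximation, in the full range of exponents. The Sobolev inequality is applied once, to the difference quotient itself, which makes the decomposition into annuli in the original proof unnecessary. The same estimate yields his results for functions of bounded variation and for radial non-increasing mollifiers. We also show that for such mollifiers the integrated convergence can fail at the critical exponent.

## 1 Introduction

### 1.1 Taylor approximations in $L^p$

Calderón and Zygmund [4] proved that, at almost every point, a Sobolev function agrees in the mean with its first order Taylor polynomial up to an error of higher order. Spector [11, 12] found a version of this property which is integrated over the base point, and showed that it characterizes $W^{1,p}(\mathbb{R}^N)$. The purpose of this paper is to give a simpler proof of his results.

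For $1\le p<\infty$, call $q$ *admissible* if $1\le q\le \frac{N}{N-p}$ when $p<N$, if $1\le q<\infty$ when $p=N$, and if $1\le q\le\infty$ when $p>N$. Write $B_t=B(0,t)$, and for $f\in L^p(\mathbb{R}^N)$ and $v\in L^p(\mathbb{R}^N;\mathbb{R}^N)$ put

$$T^{p,q}_\epsilon(f,v):=\int_{\mathbb{R}^N}\left(\fint_{B_\epsilon}\frac{|f(x+h)-f(x)-v(x)\cdot h|^{pq}}{|h|^{pq}}\,dh\right)^{\frac1q}dx .$$

When $q=\infty$, the integrand in $x$ is the $p$-th power of the essential supremum of the quotient over $B_\epsilon$. The main theorem is the following [12, Theorem 1.3].

**Theorem 1.1 (Spector)** *If $1\le p<\infty$, $q$ is admissible and $f\in W^{1,p}(\mathbb{R}^N)$, then $T^{p,q}_\epsilon(f,\nabla f)\to0$ as $\epsilon\to0$.*

It leads to two characterizations [12, Theorems 1.4 and 1.5].

**Theorem 1.2 (Spector)** *Let $1\le p<\infty$ and $f\in L^p(\mathbb{R}^N)$. Then $f\in W^{1,p}(\mathbb{R}^N)$ if and only if $T^{p,1}_\epsilon(f,v)\to0$ for some $v\in L^p(\mathbb{R}^N;\mathbb{R}^N)$.*

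**Theorem 1.3 (Spector)** *Let $f\in L^1(\mathbb{R}^N)$ and $1\le q\le\frac N{N-1}$, with $q$ finite. Then $f\in BV(\mathbb{R}^N)$ if and only if $\limsup_{\epsilon\to0}T^{1,q}_\epsilon(f,v)<\infty$ for some $v\in L^1(\mathbb{R}^N;\mathbb{R}^N)$.*

For $q=1$, Theorem 1.1 follows from the fundamental theorem of calculus and Tonelli's theorem. The difficulty is the gain of integrability in $h$ in the presence of the singular denominator. In [11, 12] one first estimates the numerator on balls by the Sobolev–Poincaré inequality. One then cuts $B_\epsilon$ into dyadic annuli, freezes the denominator on each, and sums the resulting series.

Our observation is that the denominator can simply be differentiated. This costs a factor $|h|^{-1}$, which belongs to $L^m_{loc}$ for every $m<N$. When $N\ge2$, these are exactly the exponents $m$ needed to reach every finite Lebesgue exponent through the Sobolev embedding. Thus one application of the embedding to the quotient reduces every finite $q$ to the case $q=1$ with an integrable weight. No decomposition, summation or subtraction of mean values is involved, and the critical exponent needs no separate treatment.

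For finite $q$, the whole proof consists of Lemma 2.1 and the first paragraph of the proof in Section 3. For $q=\infty$ we keep the short argument of [12].

### 1.2 Connections to the Bourgain–Brezis–Mironescu formula

Following Bourgain, Brezis, and Mironescu [1], one may replace averages over balls by radial mollifiers $\rho_\epsilon$ with

$$\rho_\epsilon\ge0,\qquad \int_{\mathbb{R}^N}\rho_\epsilon=1,\qquad \lim_{\epsilon\to0}\int_{|h|>\delta}\rho_\epsilon=0\quad\text{for all }\delta>0. \tag{1.1}$$

Our estimate also gives the two results of [12] in this setting (Theorems 1.7 and 1.8 there).

**Theorem 1.4 (Spector)** *Let $1\le p<\infty$, let $q$ be finite and admissible, and let $f\in W^{1,p}_{loc}(\mathbb{R}^N)$. Let $\rho_\epsilon$ be radial, non-increasing and satisfy (1.1). For $\eta>0$ put*

$$E_\epsilon f(x):=\left(\int_{B_\eta}\frac{|f(x+h)-f(x)-\nabla f(x)\cdot h|^{pq}}{|h|^{pq}}\,\rho_\epsilon(h)\,dh\right)^{\frac1{pq}}.$$

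*(i) $E_\epsilon f\to0$ almost everywhere.*

*(ii) If $p>1$, and if $q<\frac N{N-p}$ in case $p<N$, then $E_\epsilon f\to0$ in $L^p_{loc}(\mathbb{R}^N)$.*

The case $q=1$ has been simplified and extended several times. Brezis and Nguyen [2] gave short proofs which do not need monotonicity of $\rho_\epsilon$. Ponce and Spector [9] identified the limit for functions of bounded variation, and Serra Cassano and Zambanini [10] carried the characterizations over to Carnot groups. For $q>1$, Mohanta [8] treated the Gagliardo kernels at subcritical exponents by writing the kernel as a superposition of balls and using the maximal function. We use this classical device in Section 4.

Several other ingredients have precedents. Multiplying by a power of $|h|$ before applying the Sobolev inequality is a familiar way to obtain weighted inequalities of Caffarelli–Kohn–Nirenberg type [3]. What we contribute is its use for the Taylor remainder. Our proof of the converse implications uses the nonlocal gradient of Mengesha and Spector [7], as does [11], but moves it onto a test function in the manner of [1]. As a result, no convergence theorem from those papers is needed.

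It is asked in [12] whether the strict inequality in Theorem 1.4(ii) is necessary. We show that it is; we are not aware of an earlier answer.

The paper is organized as follows. Section 2 contains the notation and two lemmata. In Section 3 we prove Theorems 1.1, 1.2 and 1.3, and in Section 4 we prove Theorem 1.4. Section 5, which is independent of these proofs, gives the counterexample at the critical exponent.

## 2 Preliminaries

We write $B=B_1$ and $r=pq$. The letters $C,c$ denote positive constants depending only on $N$ and the exponents, unless we say otherwise. For $f\in BV(\mathbb{R}^N)$, the Lebesgue decomposition of the derivative is written $Df=\nabla f\,\mathcal{L}^N+D^sf$. Working with Borel representatives, we set

$$R(x,h):=\frac{|f(x+h)-f(x)-\nabla f(x)\cdot h|}{|h|},\qquad G(x,h):=|\nabla f(x+h)-\nabla f(x)|,$$

$$A_t(x):=\left(\fint_{B_t}R(x,h)^r\,dh\right)^{\frac1r},$$

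with an essential supremum if $r=\infty$. Thus $T^{p,q}_\epsilon(f,\nabla f)=\|A_\epsilon\|_{L^p}^p$.

If $f\in W^{1,p}_{loc}(\mathbb{R}^N)$ and $h\neq0$, then $f(x+h)-f(x)=\int_0^1\nabla f(x+\tau h)\cdot h\,d\tau$ for almost every $x$, as one sees by mollification. Hence

$$R(x,h)\le\int_0^1G(x,\tau h)\,d\tau. \tag{2.1}$$

By Fubini's theorem, for almost every $x$ this also holds for almost every $h$.

Besides the differentiation theorem for measures, we use the following textbook facts [5, 6, 13].

* *Sobolev's embedding.* $W^{1,m}(B)\subset L^r(B)$ continuously if $1\le m<N$ and $r\le\frac{Nm}{N-m}$, and also if $m=N=1$ and $r=\infty$.
* *Morrey's inequality.* If $m>N$ and $u\in W^{1,m}_{loc}(\mathbb{R}^N)$, then $u$ has a continuous representative, and $|u(h)-u(0)|\le C|h|\big(\fint_{B_{|h|}}|\nabla u|^m\big)^{1/m}$.
* *The maximal theorem.* The Hardy–Littlewood maximal operator $\mathcal{M}$ is bounded on $L^a(\mathbb{R}^N)$ for $a>1$.

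For finite admissible $q$, define

$$m:=\max\Big\{1,\frac{Nr}{N+r}\Big\},\qquad w(z):=\begin{cases}|z|^{-m}&\text{if }N\ge2,\\ |z|^{\frac1{2r}-1}&\text{if }N=1.\end{cases} \tag{2.2}$$

Admissibility gives $m\le p$. If $N\ge2$, then $m<N$ and $r\le\frac{Nm}{N-m}$, while if $N=1$, then $m=1$. In both cases $w\in L^1(B)$.

**Lemma 2.1** *Let $f\in W^{1,p}_{loc}(\mathbb{R}^N)$ and let $q$ be finite and admissible. Then for all $x\in\mathbb{R}^N$ and $t>0$,*

$$A_t(x)\le C\left(\int_B\big(G(x,tz)+R(x,tz)\big)^m\,w(z)\,dz\right)^{\frac1m}. \tag{2.3}$$

**Proof.** The function $u(z):=t^{-1}\big(f(x+tz)-f(x)\big)-\nabla f(x)\cdot z$ belongs to $W^{1,m}(B)$, and

$$\frac{|u(z)|}{|z|}=R(x,tz),\qquad |\nabla u(z)|=G(x,tz).$$

Let $N\ge2$. For $\delta>0$, the function $g:=u/(|z|+\delta)$ belongs to $W^{1,m}(B)$, and the product rule gives

$$|g|+|\nabla g|\le\frac2{|z|}\Big(|\nabla u|+\frac{|u|}{|z|}\Big)\quad\text{in }B.$$

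By Sobolev's embedding, $\|g\|_{L^r(B)}$ is bounded by the right side of (2.3). Now let $\delta\downarrow0$ and use monotone convergence.

If $N=1$, put $\alpha=\frac1{2r}$ and take $g:=u\,(|z|+\delta)^{\alpha-1}$ instead. The same bound holds with $2|z|^{\alpha-1}=2w$ in place of $2/|z|$. Since $\alpha r<1$,

$$\big\||z|^{-\alpha}g\big\|_{L^r(B)}\le C\|g\|_{L^\infty(B)}\le C\|g\|_{W^{1,1}(B)},$$

and again we let $\delta\downarrow0$. ∎

The second lemma is standard. It is used only for $q=\infty$ and for Theorem 1.4.

**Lemma 2.2** *Let $f\in W^{1,p}_{loc}(\mathbb{R}^N)$, let $m$ be any exponent in $[1,p]$, and put*

$$G_t^*(x):=\sup_{0<\tau\le t}\left(\fint_{B_\tau}G(x,h)^m\,dh\right)^{\frac1m}.$$

*For almost every $x$, the quantity $G^*_t(x)$ is finite for all $t$ and decreases to zero as $t\downarrow0$. If $m<p$, then $G_t^*\in L^p_{loc}$ for all $t$, and $G^*_t\to0$ in $L^p_{loc}$. If moreover $\nabla f\in L^p$, the convergence holds in $L^p$.*

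**Proof.** The first assertion is the Lebesgue differentiation theorem. Next, $G_t^*\le\mathcal{M}(|\nabla f|^m)^{1/m}+|\nabla f|$. To estimate $G_t^*$ on a compact set $K$, one may restrict $\nabla f$ to $K+B_t$ in this bound. The remaining assertions follow from the maximal theorem with $a=p/m$ and dominated convergence. ∎

## 3 $L^p$-Taylor approximations and Sobolev spaces

Let

$$\omega_f(\epsilon):=\sup_{|h|\le\epsilon}\|\nabla f(\cdot+h)-\nabla f\|_{L^p},$$

which tends to zero with $\epsilon$ whenever $\nabla f\in L^p$.

**Proof of Theorem 1.1.** Let $q<\infty$. For $0<|h|\le\epsilon$ we have $\|G(\cdot,h)\|_{L^p}\le\omega_f(\epsilon)$, and hence $\|R(\cdot,h)\|_{L^p}\le\omega_f(\epsilon)$ by (2.1). Since $m\le p$ and $w\in L^1(B)$, Hölder's inequality allows us to replace the exponent $m$ by $p$ in (2.3), keeping the same $w$. Tonelli's theorem then gives

$$T^{p,q}_\epsilon(f,\nabla f)\le C\int_B\big\|G(\cdot,\epsilon z)+R(\cdot,\epsilon z)\big\|_{L^p}^p\,w(z)\,dz\le C\,\omega_f(\epsilon)^p\to0. \tag{3.1}$$

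Let $q=\infty$, so that $p>N$. Take $f$ continuous and fix $m\in(N,p)$. Morrey's inequality for $h\mapsto f(x+h)-\nabla f(x)\cdot h$ gives $A_\epsilon\le CG^*_\epsilon$, which tends to zero in $L^p$ by Lemma 2.2. ∎

Both converse implications come from a single computation. Let $f\in L^p$ and $v\in L^p$, and suppose that $L:=\limsup_{\epsilon\to0}T^{p,1}_\epsilon(f,v)$ is finite. For $\varphi\in C_c^\infty(\mathbb{R}^N;\mathbb{R}^N)$ and small $\epsilon$, put

$$I_\epsilon:=\fint_B\int_{\mathbb{R}^N}\frac{f(x+\epsilon z)-f(x)-\epsilon\, v(x)\cdot z}{\epsilon|z|}\ \varphi(x)\cdot\frac z{|z|}\,dx\,dz.$$

By Hölder's inequality, $|I_\epsilon|\le T^{p,1}_\epsilon(f,v)^{1/p}\|\varphi\|_{L^{p'}}$. On the other hand, $\fint_Bz_iz_j|z|^{-2}dz=\delta_{ij}/N$. A translation in $x$ and dominated convergence therefore give

$$I_\epsilon=\fint_B\int_{\mathbb{R}^N}f(x)\,\frac{\varphi(x-\epsilon z)-\varphi(x)}{\epsilon|z|}\cdot\frac z{|z|}\,dx\,dz-\frac1N\int_{\mathbb{R}^N} v\cdot\varphi\ \longrightarrow\ -\frac1N\int_{\mathbb{R}^N}(f\operatorname{div}\varphi+v\cdot\varphi).$$

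Consequently,

$$\left|\int_{\mathbb{R}^N}(f\operatorname{div}\varphi+v\cdot\varphi)\,dx\right|\le NL^{1/p}\|\varphi\|_{L^{p'}}. \tag{3.2}$$

**Proof of Theorem 1.2.** One implication is Theorem 1.1 with $q=1$. For the other, (3.2) with $L=0$ says that $v$ is the weak gradient of $f$. ∎

**Proof of Theorem 1.3.** Suppose the upper limit is finite. By Jensen's inequality, $T^{1,1}_\epsilon\le T^{1,q}_\epsilon$. Then (3.2) with $p=1$ shows that $Df-v\mathcal{L}^N$ is a finite measure, so $f\in BV(\mathbb{R}^N)$.

Conversely, let $f\in BV(\mathbb{R}^N)$ and let $f_k=f*\psi_k\in W^{1,1}(\mathbb{R}^N)$ be standard mollifications. Since $\nabla f_k=(\nabla f)*\psi_k+(D^sf)*\psi_k$, we have

$$\omega_{f_k}(\epsilon)\le\omega_f(\epsilon)+2|D^sf|(\mathbb{R}^N).$$

By differentiation of measures, $f_k\to f$ and $\nabla f_k\to\nabla f$ almost everywhere. Apply (3.1) to $f_k$ and use Fatou's lemma, first in $h$ and then in $x$. This yields

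$$T^{1,q}_\epsilon(f,\nabla f)\le C\big(\omega_f(\epsilon)+|D^sf|(\mathbb{R}^N)\big).$$

Hence the upper limit for $v=\nabla f$ is at most $C|D^sf|(\mathbb{R}^N)$. ∎

## 4 Non-increasing mollifiers

Let $\rho\ge0$ be radial and non-increasing, and let $g\ge0$. Up to null sets, the superlevel sets of $\rho$ in $B_t$ are balls centered at the origin. The layer cake formula thus gives

$$\int_{B_t}g\rho\le\left(\sup_{0<\tau\le t}\fint_{B_\tau}g\right)\int_{B_t}\rho. \tag{4.1}$$

We apply this twice, first to the weight $w$ and then to the mollifier.

**Proof of Theorem 1.4.** Take $m$ and $w$ from (2.2), and define $G^*_t$ with this $m$. By (4.1),

$$\int_BG(x,\tau tz)^m\,w(z)\,dz\le C\,G_t^*(x)^m\qquad\text{for }0<\tau\le1.$$

By (2.1) and Jensen's inequality, the same bound holds for $\int_BR(x,tz)^mw(z)\,dz$. Lemma 2.1 then shows that, for almost every $x$,

$$A_t(x)\le C\,G^*_t(x)\qquad\text{for all }t>0. \tag{4.2}$$

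Fix $0<\delta<\eta$, and write $\rho_\epsilon(\delta)$ for the value of $\rho_\epsilon$ on $|h|=\delta$. On $B_\delta$ we use (4.1) with $g=R(x,\cdot)^r$, and on $B_\eta\setminus B_\delta$ we use $\rho_\epsilon\le\rho_\epsilon(\delta)$. Together with (4.2), this gives

$$E_\epsilon f\le C\,G^*_\delta+C\big(|B_\eta|\,\rho_\epsilon(\delta)\big)^{\frac1r}G^*_\eta\qquad\text{almost everywhere}. \tag{4.3}$$

Moreover $\rho_\epsilon(\delta)\to0$ as $\epsilon\to0$, because $\rho_\epsilon(\delta)\,|B_\delta\setminus B_{\delta/2}|\le\int_{|h|>\delta/2}\rho_\epsilon$.

Let $\epsilon\to0$ and then $\delta\to0$ in (4.3). The pointwise part of Lemma 2.2 proves (i). Under the hypotheses of (ii), both $1$ and $\frac{Nr}{N+r}$ are smaller than $p$, so $m<p$. Taking $L^p$ norms over a compact set in (4.3), and passing to the same limits, proves (ii). ∎

## 5 Failure at the critical exponent

Theorems 1.1 and 1.4(i) include the exponent $q=\frac N{N-p}$. Theorem 1.4(ii) cannot, even for the Gagliardo kernels.

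**Counterexample 5.1** *Let $1<p<N$, $q=\frac N{N-p}$ and $\eta=1$. For $0<\epsilon\le1$ let*

$$\rho_\epsilon(h)=\frac{\epsilon}{N|B|}\,|h|^{\epsilon-N}\chi_B(h).$$

*These mollifiers are radial, non-increasing and satisfy (1.1). Nevertheless, there is $f\in W^{1,p}(\mathbb{R}^N)$ such that*

$$\limsup_{\epsilon\to0}\|E_\epsilon f\|_{L^p(B_{1/2})}=+\infty.$$

**Proof.** The properties of $\rho_\epsilon$ are immediate. The functionals $\Phi_\epsilon(f):=\|E_\epsilon f\|_{L^p(B_{1/2})}$ are subadditive and absolutely homogeneous. By Fatou's lemma, they are lower semicontinuous on $W^{1,p}(\mathbb{R}^N)$.

Suppose that no such $f$ exists. Then the closed, convex, symmetric sets

$$\{f:\Phi_\epsilon(f)\le k\text{ for all }\epsilon\le1/k\},\qquad k\in\mathbb{N},$$

cover $W^{1,p}(\mathbb{R}^N)$. By Baire's theorem, one of them contains a ball about the origin. Hence there are $k$ and $C_0$ such that

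$$\Phi_\epsilon(f)\le C_0\|f\|_{W^{1,p}}\qquad\text{for all }f\text{ and all }\epsilon\le1/k. \tag{5.1}$$

Fix $\phi\in C_c^\infty(B)$ with $\|\phi\|_{L^r}=1$, and put $f_\delta:=\delta^{1-N/p}\phi(\cdot/\delta)$ for $0<\delta<\frac12$. These functions are bounded in $W^{1,p}$. Since $r=\frac{Np}{N-p}$, they satisfy $\|f_\delta\|_{L^r}=1$.

If $\delta<|x|<\frac12$, then $f_\delta$ and $\nabla f_\delta$ vanish at $x$, and $x+h\in B_\delta$ implies $|h|<2|x|<1$. Therefore

$$E_\epsilon f_\delta(x)^r\ge c\,\epsilon\,|x|^{\epsilon-N-r}.$$

As $p/r=1/q$ and $N+r=Nq$, it follows that

$$\liminf_{\delta\to0}\Phi_\epsilon(f_\delta)^p\ge c\,\epsilon^{\frac1q}\int_{B_{1/2}}|x|^{\frac\epsilon q-N}\,dx\ge c\,\epsilon^{\frac1q-1}.$$

Since $q>1$, this contradicts (5.1) for small $\epsilon$. ∎
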